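\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\oV}{\mathscr V}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Exact exponents for $p$-elliptic systems]{The exact range of exponents for semigroups generated by $p$-elliptic systems}
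\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbonaro and Dragi\v{c}evi\'c proved that a $p$-elliptic system of $m$ equations in $n$ variables generates a contractive semigroup on $L^p$. We find all exponents $r$ for which the same hypothesis forces contractivity on $L^r$. For $p\geq2$ they are given by $1+k/(k+p-2)\leq r\leq p$, where $k=\min\{n,2m-1\}$. More generally, we characterize the convex integral functionals that decrease along all such semigroups. When $n\geq3$, we show that outside this interval even boundedness fails on some open set, and we determine the exact range of boundedness on $\R^n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper is about the consequences of $p$-ellipticity on the spaces $L^r$ with $r\neq p$. We first recall the condition.

\subsection{The $p$-ellipticity condition for systems}
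Let $\Omega\subseteq\R^n$ be open and let $\C^m_n$ be the space of complex $m\times n$ matrices, with columns $\xi_1,\dots,\xi_n\in\C^m$. A \emph{tensor} is a bounded measurable function $A$ on $\Omega$ whose values are $\C$-linear maps of $\C^m_n$. For $1<p<\infty$ and a unit vector $\omega\in\C^m$ put
\[
(\cJ_{p,\omega}\xi)_j=\xi_j+(p-2)\operatorname{Re}\sk{\xi_j}{\omega}\,\omega,
\qquad
\lambda_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\min_{|\xi|=|\omega|=1}
\operatorname{Re}\sk{A(x)\xi}{\cJ_{p,\omega}\xi}.
\]
Following Carbonaro and Dragi\v{c}evi\'c \cite{CD}, we call $A$ \emph{$p$-elliptic} if $\lambda_p(A)>0$. An equivalent condition was introduced by Dindo\v{s}, Li and Pipher \cite{DLP}. \emph{Elliptic} means $2$-elliptic.

The contractivity theorem of \cite{CD} states that if $A$ is $p$-elliptic, then $L_A=-\dv(A\nabla\,\cdot\,)$, under Dirichlet, Neumann or mixed boundary conditions, generates a contractive semigroup $e^{-tL_A}$ on $L^p(\Omega;\C^m)$. The exponents between $2$ and $p$ follow by interpolation.

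For a single equation, $p$-ellipticity is equivalent to $p'$-ellipticity, where $1/p+1/p'=1$, so contractivity extends from $p$ all the way to $p'$ \cite{CD20,E}. In \cite{CD} this equivalence is also proved for $n=1$, and its failure for general systems is announced without proof. This leaves open what $p$-ellipticity gives on the other side of $2$.

\subsection{The main goal}
We answer this question for all $m$, $n$ and $p$. Set
\[
k=\min\{n,\,2m-1\}
\]
and
\begin{equation}\label{eq:Ip}
I_p=[p_-,p_+]:=
\begin{cases}
\Big[\,1+\dfrac{k}{k+p-2},\ p\,\Big], & p\geq2,\\[3mm]
\Big[\,p,\ 2+\dfrac{p'-2}{k}\,\Big], & p\leq 2.
\end{cases}
\end{equation}
The interval $I_{p'}$ consists of the conjugates of the exponents in $I_p$. We prove the following.

\begin{itemize}
\item On any open set and under any of the boundary conditions of \cite{CD}, $p$-ellipticity forces contractivity on $L^r$ \emph{if and only if} $r\in I_p$ (Theorem \ref{t:contr}). For elliptic $A$ the hypothesis $\lambda_p(A)\geq0$ suffices.
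\item A convex functional $\int G(u)$ decreases along all these semigroups if and only if the eigenvalues of $D^2G$ satisfy one explicit inequality (Theorem \ref{t:G}).
\item Let $n\geq3$. On general open sets, $p$-ellipticity forces boundedness on $L^s$ if and only if $s\in I_p$. On $\R^n$ it does so if and only if
\begin{equation}\label{eq:Sob}
\Big(\frac{n}{n-2}\,(p_-)'\Big)'\leq s\leq\frac{n}{n-2}\,p_+
\end{equation}
(Theorem \ref{t:bdd}).
\end{itemize}
For example, take $n=3$, $m\geq2$ and $p=4$. The range of contractivity is $[8/5,4]$ and the range of boundedness on $\R^3$ is $[8/7,12]$. For a single equation the lower endpoints would be $4/3$ and $12/11$.

The new phenomenon is the endpoint on the side of $2$ opposite to $p$. The ranges obtained there for general systems in \cite{AES,BE,CD} depend on the ellipticity ratio of $A$, and the contractivity ranges shrink to the point $2$ as that ratio degenerates. The interval $I_p$ does not depend on it.

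Several ideas come from earlier work. The symmetric matrix used in Proposition \ref{p:pos} was introduced in \cite{CD}. Dissipativity with respect to radial convex functions was studied by Cialdea and Maz'ya \cite{CM}. For $m=1$, the sufficiency of \eqref{eq:Sob} is due to Egert \cite{E}, see also \cite{EHRT}, and we follow his argument. For $p=2$ the range \eqref{eq:Sob} was known to be optimal \cite{HMM}. Our counterexamples couple distant points through thin, highly conducting fibres, a mechanism used for scalar equations by Camar-Eddine and Seppecher \cite{CS}.

\subsection{Organization of the paper}
\begin{itemize}
\item Part \ref{part:prelim} fixes the notation and collects the results we quote.
\item Part \ref{part:alg} contains the linear algebra that produces $I_p$, with examples showing that it is sharp.
\item Part \ref{part:appl} applies it to semigroups.
\item Part \ref{part:counter} constructs the unbounded semigroups.
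\end{itemize}

\part{Preliminaries}\label{part:prelim}

\section{Notation}

We write $(\cdot,\cdot)=\operatorname{Re}\sk{\cdot}{\cdot}$ and regard $\C^m$ as the Euclidean space $\R^{2m}$ with this product. Gradients and Hessians of functions on $\C^m$ refer to this structure. An $\R$-linear map of $\C^m$ acts on $\C^m_n$ column by column. Thus $\cJ_{p,\omega}=I+(p-2)\pi_\omega$, where $\pi_\omega z=(z,\omega)\omega$. Note that $\cJ_{p,\omega}^{-1}=\cJ_{p',\omega}$.

If $B$ is symmetric and invertible, then
\begin{equation}\label{eq:dual}
(A\xi,B\xi)=(A^*\zeta,B^{-1}\zeta),\qquad\zeta=B\xi.
\end{equation}
Hence $\lambda_p(A)$ and $\lambda_{p'}(A^*)$ have the same sign. Clearly $\lambda_p(A)$ is continuous in $p$.

We denote by $\cP$ the set of \emph{constant} $p$-elliptic tensors. It is an open cone containing $I$. The ball of radius $R$ about the origin in $\R^n$ is $\B_R$, and $\B_R^+=\B_R\cap\{x_n>0\}$.

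\section{Operators and semigroups}

\subsection{Boundary conditions}
As in \cite{CD}, we fix a closed subspace $H^1_0(\Omega)\subseteq\oV\subseteq H^1(\Omega)$ that is invariant under $u\mapsto\min\{1,1/|u|\}u$. We call $\oV$ \emph{standard} if it is $H^1(\Omega)$ or the closure of $C_c^\infty(\R^n\setminus\Gamma)|_\Omega$ for a closed set $\Gamma\subseteq\partial\Omega$. This covers Dirichlet, Neumann and mixed conditions.

For elliptic $A$, let $L=L_A$ be the operator of the form $\int_\Omega\sk{A\nabla u}{\nabla v}$ on $\oV^m$. Then $T_t=e^{-tL}$ is a bounded analytic semigroup on $L^2(\Omega;\C^m)$, and its adjoint corresponds to $A^*$. We call it \emph{bounded on $L^s$} if $\|T_tf\|_s\leq C\|f\|_s$ for all $t>0$ and $f\in L^2\cap L^s$, and \emph{contractive} if $C=1$.

\begin{lemma}\label{l:inv}
Let $\Phi:\C^m\to\C^m$ be Lipschitz with $\Phi(0)=0$. Suppose that $\oV$ is standard, or that $\Phi(z)=h(|z|)z/|z|$ with $h$ real. Then $\Phi(u)\in\oV^m$ for all $u\in\oV^m$.
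\end{lemma}

\begin{proof}
The space $\oV^m$ contains every $L^2$-limit of a sequence bounded in $\oV^m$. The case $\oV=H^1(\Omega)$ is clear. For the other standard spaces, approximate $u$ by test functions $u_j$. Then $\Phi(u_j)$ is Lipschitz with compact support off $\Gamma$, and these functions are bounded in $\oV^m$ and tend to $\Phi(u)$ in $L^2$.

For general $\oV$, the heat semigroup of the scalar Laplacian with form domain $\oV$ is contractive on $L^\infty$ \cite[Theorem 4.31]{O}. Pairing with constant unit vectors, we see that its componentwise extension preserves the closed convex set $\{u\in L^2(\Omega;\C^m):|u|\leq a\}$ for each $a>0$. The projection onto an invariant closed convex set preserves the form domain \cite[Theorem 2.2]{O}. This proves the claim for $h(t)=\min\{t,a\}$, and by linearity for all piecewise linear $h$. A general $h$ is a pointwise limit of such functions with bounded Lipschitz constants.
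\end{proof}

\subsection{Quoted results}\label{s:quoted}
We use three further known facts.
\begin{enumerate}
\item[(F1)] Let $\Omega=\R^n$, $2<s<\infty$ and $\gamma_s=\frac n2(\frac12-\frac1s)$. If $T_t$ is bounded on $L^s$, then $\|T_tf\|_s\lesssim t^{-\gamma_s}\|f\|_2$. Conversely, this estimate implies boundedness on $L^\sigma$ for $2\leq\sigma<s$. See \cite[Proposition 3.2]{A}. The proof applies to systems, and the result is used in that form in \cite{BE}.
\item[(F2)] (Kantorovich--Rubinstein \cite{V}.) Let $\mu$ be a finitely supported real measure of total mass zero on a Euclidean space, with $\int\psi\,d\mu\leq\e$ for all $1$-Lipschitz $\psi$. Then $\mu=\sum c_l(\delta_{y_l}-\delta_{z_l})$, where $c_l>0$, the points $y_l\ne z_l$ lie in the support of $\mu$, and $\sum c_l|y_l-z_l|\leq\e$.
\item[(F3)] (Bogovski\u{\i} \cite[Section III.3]{G}.) If $S$ is a spherical shell and $f\in C_c^\infty(S)$ has integral zero, then $f=\dv X$ for a field $X\in C_c^\infty(S)$ with $\|X\|_\infty\leq C_S\|f\|_\infty$.
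\end{enumerate}

\part{Properties of $p$-ellipticity}\label{part:alg}

\section{Self-improvement across the exponent $2$}

\begin{definition}
Let $B$ be a positive definite symmetric map of $\R^{2m}$ with eigenvalues $\beta_1\geq\dots\geq\beta_{2m}$. For $p\geq2$ we write $B\in\cK_p$ if
\begin{equation}\label{eq:Kp}
\beta_1+\dots+\beta_k\leq(k+p-2)\,\beta_{2m}.
\end{equation}
For $p<2$ we write $B\in\cK_p$ if $B^{-1}\in\cK_{p'}$. We also include $0$ in $\cK_p$.
\end{definition}

The nonzero elements of $\cK_p$ have bounded condition number, so $\cK_p$ is closed. The map $\cJ_{r,\omega}$ has the simple eigenvalue $r-1$ and the eigenvalue $1$ with multiplicity $2m-1\geq k$. For $p\geq2$, condition \eqref{eq:Kp} therefore reads $r\leq p$ when $r\geq2$, and $k\leq(k+p-2)(r-1)$ when $r\leq2$. Taking inverses for $p<2$, we obtain for all $p$
\begin{equation}\label{eq:JK}
\cJ_{r,\omega}\in\cK_p\iff r\in I_p.
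\end{equation}

\begin{proposition}\label{p:pos}
If $\lambda_p(A)\geq0$, then for almost every $x$ we have $(A(x)\xi,B\xi)\geq0$ for all $\xi\in\C^m_n$ and $B\in\cK_p$.
\end{proposition}

\begin{proof}
The set $\cK_2$ consists of multiples of $I$, so the case $p=2$ is trivial. By \eqref{eq:dual} we may assume $p>2$. Fix $x$ and $\xi$. Let $S$ be the symmetric map of $\R^{2m}$ with quadratic form
\[
(Sz,z)=\sum_{j=1}^n\big((A\xi)_j,z\big)\,(\xi_j,z).
\]
Then $(A\xi,B\xi)=\tr(BS)$ for every symmetric $B$, and the hypothesis reads
\[
\tr S+(p-2)(S\omega,\omega)\geq0\qquad\text{for }|\omega|=1.
\]
Summing over an orthonormal basis gives $\tr S\geq0$. Moreover, every eigenvalue of $S$ is at least $-\tr S/(p-2)$.

The form of $S$ vanishes on the orthogonal complement of $\xi_1,\dots,\xi_n$, so $S$ has at most $n$ negative eigenvalues. Since $\tr S\geq0$, it has at most $2m-1$ of them. Hence
\[
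S\geq-\frac{\tr S}{p-2}\,P
\]
for an orthogonal projection $P$ of rank at most $k$.

Let $B\in\cK_p$ and $\beta=\beta_{2m}$. By Ky Fan's inequality and \eqref{eq:Kp},
\[
\tr\big((B-\beta)P\big)\leq\sum_{i=1}^k(\beta_i-\beta)\leq(p-2)\beta.
\]
Since $B-\beta\geq0$, we conclude that
\[
\tr(BS)=\beta\tr S+\tr\big((B-\beta)S\big)\geq\beta\tr S-\frac{\tr S}{p-2}\,(p-2)\beta=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:self}
A $p$-elliptic tensor is $r$-elliptic for every $r\in I_p$.
\end{corollary}

\begin{proof}
For small $\delta>0$ we have $\lambda_p(A-\delta I)\geq0$. Apply Proposition \ref{p:pos} to $A-\delta I$ and use \eqref{eq:JK}.
\end{proof}

\section{Examples}

\subsection{Rank-one perturbations of the identity}
Let $e\in\C^m$ be a unit vector and $E=(e,0,\dots,0)\in\C^m_n$. Take $Y\in\C^m_n$ with $0<|Y|<1$ and $(Y_j,e)=0$ for all $j$. Write
\[
\|Y\|^2=\max_{|\omega|=1}\sum_j(Y_j,\omega)^2 .
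\]
Put $\xi_0=E+Y$. Since $(\xi_0,E)=1$, we may define the constant tensor
\[
A_Y\zeta=\zeta-2\,\frac{\sk\zeta E}{\sk{\xi_0}E}\,Y.
\]
It satisfies $A_Y\xi_0=E-Y$. Hence, for symmetric $B$,
\begin{equation}\label{eq:test}
(A_Y\xi_0,B\xi_0)=(e,Be)-(Y,BY).
\end{equation}

\begin{proposition}\label{p:AY}
The tensor $A_Y$ is $p$-elliptic if and only if
\[
1+|Y|^2<p<2+\frac{1-|Y|^2}{\|Y\|^2}.
\]
\end{proposition}

\begin{proof}
Take $B=\cJ_{p,\omega}$ in \eqref{eq:test}. The choice $\omega=e$ gives $p-1-|Y|^2$. A vector $\omega$ attaining $\|Y\|$ is orthogonal to $e$ and gives $1-|Y|^2-(p-2)\|Y\|^2$. This proves necessity.

For sufficiency, note that $(A_Y\zeta,\cJ_{p,\omega}\zeta)$ is unchanged when $\zeta$ and $\omega$ are multiplied by the same unimodular number. So we may assume that $t=\sk\zeta E/\sk{\xi_0}E$ is real. Then $(\zeta,E)=t(\xi_0,E)=t$. Write $\cJ=\cJ_{p,\omega}$ and $(\zeta,\eta)_\cJ=(\zeta,\cJ\eta)$. We get
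\[
(A_Y\zeta,\cJ\zeta)=|\zeta|_\cJ^2-2\,(\zeta,\cJ^{-1}E)_\cJ\,(\zeta,Y)_\cJ .
\]
The vectors $\cJ^{-1}E$ and $Y$ are orthogonal for $(\cdot,\cdot)_\cJ$, because $(E,Y)=0$. By Bessel's inequality,
\[
(A_Y\zeta,\cJ\zeta)\geq\big(1-|\cJ^{-1}E|_\cJ\,|Y|_\cJ\big)|\zeta|_\cJ^2 .
\]
Finally,
\[
|\cJ^{-1}E|_\cJ^2\,|Y|_\cJ^2=\big(1+(p'-2)(e,\omega)^2\big)\Big(|Y|^2+(p-2)\sum_j(Y_j,\omega)^2\Big).
\]
This is at most $|Y|^2+(p-2)\|Y\|^2$ if $p\geq2$, and at most $|Y|^2/(p-1)$ if $p\leq2$. In the stated range these bounds are less than $1$.
\end{proof}

\subsection{Optimality of $\cK_p$}

\begin{proposition}\label{p:neg}
If $B$ is symmetric, $B\geq0$ and $B\notin\cK_p$, then $(A\xi,B\xi)<0$ for some $A\in\cP$ and $\xi\in\C^m_n$.
\end{proposition}

\begin{proof}
For small $\e>0$ we have $B+\e I\notin\cK_p$, and $(A\xi,B\xi)\leq(A\xi,(B+\e I)\xi)$ for $A\in\cP$. So we may assume that $B$ is positive definite, and then by \eqref{eq:dual} that $p\geq2$.

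Let $e_1,\dots,e_{2m}$ be orthonormal eigenvectors of $B$ corresponding to $\beta_1,\dots,\beta_{2m}$. As \eqref{eq:Kp} fails, there is $a>0$ with
\[
a^2(k+p-2)<1\qquad\text{and}\qquad a^2(\beta_1+\dots+\beta_k)>\beta_{2m}.
\]
Take $e=e_{2m}$ and $Y=a(e_1,\dots,e_k,0,\dots,0)$. This is possible since $k\leq n$ and $k<2m$. Then $|Y|^2=ka^2$ and $\|Y\|=a$, so $A_Y\in\cP$ by Proposition \ref{p:AY}. The expression \eqref{eq:test} is negative.
\end{proof}

The same examples describe all bounded intervals of $p$-ellipticity.

\begin{corollary}
Let $1<a<2<b<\infty$. There is a tensor which is $p$-elliptic precisely for $p\in(a,b)$ if and only if
\[
\frac1k\leq\frac{b-2}{a'-2}\leq k.
\]
For $p\ne2$, the classes of $p$-elliptic and $p'$-elliptic tensors coincide if and only if $m=1$ or $n=1$.
\end{corollary}

\begin{proof}
If $2<p<b$, then Corollary \ref{c:self} gives $a'>(p_-)'=2+(p-2)/k$. Letting $p\to b$ yields the upper bound. Passing to $A^*$ inverts the quotient, which gives the lower bound.

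For $A_Y$ we have $a=1+|Y|^2$, and the quotient equals $|Y|^2/\|Y\|^2$. Here $Y$ is an arbitrary real linear map from $\R^n$ to a space of dimension $2m-1$. So for each value of $|Y|$ the quotient takes all values in $[1,k]$. The adjoints cover $[1/k,1]$.

The last assertion follows from Corollary \ref{c:self}, Proposition \ref{p:neg} and \eqref{eq:JK}, since $p'\in I_p$ exactly when $k=1$.
\end{proof}

\part{Applications to semigroups}\label{part:appl}

\section{Contractivity}

\begin{theorem}\label{t:contr}
Let $p,r\in(1,\infty)$, let $\Omega\subseteq\R^n$ be open and nonempty, and let $\oV$ be as above.
\begin{enumerate}
\item[(i)] If $r\in I_p$, then $e^{-tL_A}$ is contractive on $L^r(\Omega;\C^m)$ for every elliptic $A$ with $\lambda_p(A)\geq0$. In particular, this holds for every $p$-elliptic $A$.
\item[(ii)] If $r\notin I_p$, then there is a smooth $p$-elliptic $A$ on $\Omega$ for which $e^{-tL_A}$ is not contractive on $L^r(\Omega;\C^m)$.
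\end{enumerate}
\end{theorem}

The Hessian of $|z|^r$ is $r|z|^{r-2}\cJ_{r,z/|z|}$. In view of \eqref{eq:JK}, Theorem \ref{t:contr} is the case $G(z)=|z|^r$ of the next result.

\begin{theorem}\label{t:G}
Let $G:\C^m\to[0,\infty)$ be convex and $C^1$, of class $C^2$ away from the origin, with $G(0)=0$. Assume that $\oV$ is standard or that $G$ is radial. The following are equivalent.
\begin{enumerate}
\item[(a)] $D^2G(z)\in\cK_p$ for all $z\neq0$.
\item[(b)] For every elliptic $A$ with $\lambda_p(A)\geq0$,
\begin{equation}\label{eq:decr}
\int_\Omega G(e^{-tL_A}f)\leq\int_\Omega G(f),\qquad t>0,\ f\in L^2(\Omega;\C^m).
\end{equation}
\item[(c)] Inequality \eqref{eq:decr} holds for every smooth $p$-elliptic $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We use the Moreau envelopes
\[
G_\e(z)=\min_y\Big(G(y)+\frac{|z-y|^2}{2\e}\Big),
\]
which increase to $G$ as $\e\downarrow0$. The map $R_\e=(I+\e\nabla G)^{-1}$ is a homeomorphism that fixes $0$ and is $C^1$ elsewhere. The gradient $\Phi_\e=\nabla G_\e=\nabla G\circ R_\e$ is Lipschitz and vanishes at $0$. For $z\ne0$,
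\[
D\Phi_\e(z)=B(I+\e B)^{-1},\qquad B=D^2G(R_\e z).
\]
Writing $\xi=(I+\e B)\zeta$, we obtain from Proposition \ref{p:pos} and ellipticity that
\begin{equation}\label{eq:moreau}
(A\xi,D\Phi_\e(z)\xi)=(A\zeta,B\zeta)+\e(AB\zeta,B\zeta)\geq0.
\end{equation}

Let $u=T_tf$. The functional $\int G_\e$ is $C^1$ on $L^2$, and $\Phi_\e(u)\in\oV^m$ by Lemma \ref{l:inv}. Therefore
\[
\frac d{dt}\int_\Omega G_\e(u)=-\int_\Omega(Lu,\Phi_\e(u))
=-\int_{\{u\neq0\}}(A\nabla u,D\Phi_\e(u)\nabla u)\leq0.
\]
Hence $\int G_\e(T_tf)\leq\int G_\e(f)$, and monotone convergence gives \eqref{eq:decr}.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Suppose that $D^2G(z_0)\notin\cK_p$ for some $z_0\neq 0$. By Proposition \ref{p:neg}, there are $A_0\in\cP$ and $\xi$ with $(A_0\xi,D^2G(z_0)\xi)<0$. Fix $x_0\in\Omega$ and $f\in C_c^\infty(\Omega;\C^m)$ with $f(x_0)=z_0$ and $\nabla f(x_0)=\xi$. Let $\chi\geq0$ be a nonzero bump function, supported so close to $x_0$ that $f\ne0$ and $(A_0\nabla f,D^2G(f)\nabla f)<0$ on its support.

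The tensor $A=(\chi+\e)A_0$ is smooth and $p$-elliptic, and $f\in D(L_A)$. For small $\e>0$,
\[
\int_\Omega(L_Af,\nabla G(f))=\int_\Omega\chi\,(A_0\nabla f,D^2G(f)\nabla f)+O(\e)<0.
\]
By convexity, for small $t>0$,
\[
\int_\Omega\big(G(T_tf)-G(f)\big)\geq\int_\Omega(T_tf-f,\nabla G(f))
=-t\int_\Omega(L_Af,\nabla G(f))+o(t)>0.
\]
This contradicts (c).
\end{proof}

\begin{remark}
For $G(z)=g(|z|)$ with $g'>0$ on $(0,\infty)$, condition (a) says that $1+tg''(t)/g'(t)\in I_p$ for all $t>0$. The semigroup then contracts the Luxemburg norm of the corresponding Orlicz space.
\end{remark}

\section{Boundedness}

One may hope to enlarge $I_p$ by asking only for boundedness. On general open sets nothing is gained. On $\R^n$ the gain is exactly one Sobolev exponent at each end.

\begin{theorem}\label{t:bdd}
Let $n\geq3$, $m\geq1$ and $p,s\in(1,\infty)$.
\begin{enumerate}
\item[(i)] If $s\notin I_p$, then there are a bounded open set $\Omega\subset\R^n$ and a $p$-elliptic tensor on $\Omega$ whose Neumann semigroup is not bounded on $L^s(\Omega;\C^m)$.
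\item[(ii)] The semigroup $e^{-tL_A}$ is bounded on $L^s(\R^n;\C^m)$ for every $p$-elliptic tensor $A$ on $\R^n$ if and only if $s$ satisfies \eqref{eq:Sob}.
\end{enumerate}
\end{theorem}

We do not know whether (i) holds for $n=2$. Theorems \ref{t:contr} and \ref{t:G} have no restriction on $n$.

Replacing $(A,p,s)$ by $(A^*,p',s')$, it is enough to prove Theorem \ref{t:bdd} for $s\geq2$, with $p$ arbitrary. We prove the positive statement now and the negative ones in Part \ref{part:counter}.

\begin{proof}[Proof of the sufficiency of \eqref{eq:Sob}]
By Corollary \ref{c:self} and continuity, $A$ is $r$-elliptic for some $r>p_+\geq 2$. Put $r^*=rn/(n-2)$, so that $s<r^*$. Choose $\delta>0$ such that $A-\delta I$ is still $r$-elliptic.

Apply \eqref{eq:moreau} to $A-\delta I$ and $G(z)=|z|^r/r$. For $u\in D(L)$ with $u,Lu\in L^r$, the bound $|\Phi_\e(z)|\leq|z|^{r-1}$ gives
\[
\delta\int_{\{u\ne0\}}(\nabla u,D\Phi_\e(u)\nabla u)\leq\int(Lu,\Phi_\e(u))\leq\|Lu\|_r\|u\|_r^{r-1}.
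\]
Let $\e\to0$. Fatou's lemma and the Sobolev inequality for $|u|^{r/2}$ yield
\[
\|u\|_{r^*}^r\lesssim\int|u|^{r-2}|\nabla u|^2\lesssim\|Lu\|_r\|u\|_r^{r-1}.
\]

Take $u=T_tf$ with $f\in L^2$. By Theorem \ref{t:contr} and (F1), $\|u\|_r\lesssim t^{-\gamma_r}\|f\|_2$. Since $Lu=T_{t/2}LT_{t/2}f$, analyticity on $L^2$ gives $\|Lu\|_r\lesssim t^{-1-\gamma_r}\|f\|_2$. As $\gamma_r+1/r=\gamma_{r^*}$, we get $\|T_tf\|_{r^*}\lesssim t^{-\gamma_{r^*}}\|f\|_2$. Now apply (F1) again.
\end{proof}

\part{Counterexamples to boundedness}\label{part:counter}

Throughout this part $n\geq3$, $r>p_+$, and $e\in\C^m$ is a fixed unit vector. We construct a solution that is affine both outside a ball and near its centre, with a much larger amplitude near the centre. We then iterate it. The construction uses a separation argument, whose dual side we treat first.

\section{Growth of monotone maps}

For a continuous map $\psi:\C^m\to\C^m$ and $t>0$ let
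\[
\cE_t(\psi)=\int_{S^{n-1}\cap\{\theta_n>0\}}\theta_1\,\big(e,\psi(t\theta_1e)\big)\,d\theta .
\]

\begin{lemma}\label{l:growth}
There is $C_0=C_0(m,n,p,r)$ with the following property. If $\psi$ is smooth and
\begin{equation}\label{eq:mono}
(A\xi,D\psi(z)\xi)\geq0\qquad\text{for all }A\in\cP,\ \xi\in\C^m_n,\ z\in\C^m,
\end{equation}
then $\cE_t(\psi)\leq C_0t^{r-1}\cE_1(\psi)$ for all $t\geq1$.
\end{lemma}

\begin{proof}
Adding a constant to $\psi$ does not change $\cE_t$, so we assume $\psi(0)=0$. Choose $\delta\in(0,1)$ such that $\cP$ contains all tensors within operator distance $\delta$ of $I$. If $|y|\leq\delta|v|$, one such tensor maps $(v,0,\dots,0)$ to $(v+y,0,\dots,0)$. So \eqref{eq:mono} gives $(v,D\psi(z)v)\geq\delta|v||D\psi(z)v|$. Integrating along a segment,
\begin{equation}\label{eq:delta}
(a-b,\psi(a)-\psi(b))\geq\delta\,|a-b|\,|\psi(a)-\psi(b)|.
\end{equation}
Maps with this property were studied by Kovalev \cite{K}; the elementary bounds we need are proved below. Let $h(t)$ be the average of $(\sigma,\psi(t\sigma))\geq0$ over unit vectors $\sigma\in\C^m$.

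\smallskip\noindent\emph{Step 1: growth of $h$.}
Consider the compact group generated by the unitary maps of $\C^m$ and complex conjugation. For $\gamma$ in this group, $\gamma\cP\gamma^{-1}=\cP$, so $\gamma^{-1}\psi(\gamma z)$ also satisfies \eqref{eq:mono}. The group is transitive on spheres, and the stabilizer of $z\ne0$ fixes only the real multiples of $z$. Hence the average of these maps over the group is $h(|z|)z/|z|$, and it satisfies \eqref{eq:mono}.

By \eqref{eq:JK} and Proposition \ref{p:neg}, there are $A_0\in\cP$, $\xi$ and $\omega$ with $(A_0\xi,\cJ_{r,\omega}\xi)<0$. Put
\[
\alpha=(A_0\xi,\xi-\pi_\omega\xi),\qquad\beta=-(A_0\xi,\pi_\omega\xi).
\]
Then $\beta<\alpha<(r-1)\beta$, where the first inequality is ellipticity. As $r>2$, this forces $\beta>0$. Condition \eqref{eq:mono} for the averaged map at $z=t\omega$ says that $\alpha h(t)/t-\beta h'(t)\geq0$. Thus $th'(t)\leq(r-1)h(t)$, and $h(t)/t^{r-1}$ is nonincreasing.

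\smallskip\noindent\emph{Step 2: $\cE_t\lesssim h(2t)$.}
Let $|z|\leq t$, and let $\sigma$ be a unit vector with $(\sigma,\psi(z))\geq\frac34|\psi(z)|$. Using \eqref{eq:delta} twice,
\[
\tfrac t2|\psi(z)|\leq(2t\sigma-z,\psi(z))\leq(2t\sigma-z,\psi(2t\sigma))\leq\tfrac{3t}\delta\,(\sigma,\psi(2t\sigma)).
\]
Averaging over this spherical cap gives $|\psi(z)|\lesssim h(2t)$.

\smallskip\noindent\emph{Step 3: $h(\delta/8)\lesssim\cE_1$.}
Put $q=(e,\psi(e/2)-\psi(-e/2))$. The function $t\mapsto(e,\psi(te))$ is nondecreasing, so pairing $\theta_1$ with $-\theta_1$ gives $q\lesssim\cE_1(\psi)$. If $|z|\leq\delta/8$, the directions of $e/2\pm z$ are within $\delta/2$ of $e$. By \eqref{eq:delta},
\[
(e,\psi(e/2)-\psi(z))\geq\tfrac\delta2|\psi(e/2)-\psi(z)|,\qquad(e,\psi(z)-\psi(-e/2))\geq0.
\]
Adding these gives $|\psi(e/2)-\psi(z)|\leq2q/\delta$. This applies also to $z=0$, so $|\psi(z)|\leq4q/\delta$.

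\smallskip
The three steps give $\cE_t\lesssim h(2t)\lesssim t^{r-1}h(\delta/8)\lesssim t^{r-1}\cE_1$.
\end{proof}

\section{A building block}

We call a pair $(A,v)$ \emph{symmetric} if it is invariant under the reflection $x_n\mapsto-x_n$, which acts on $\C^m_n$ by changing the sign of the last column. This action preserves $p$-ellipticity. Symmetric solutions correspond to solutions in $\{x_n>0\}$ with the Neumann condition on $\{x_n=0\}$.

\begin{proposition}\label{p:block}
There is $c>0$ such that the following holds for all large $K$, with $\tau$ defined by $\tau^{n-2}=cK^{-r}$. There are a $p$-elliptic tensor $A$ on $\R^n$ and a weak solution $v\in H^1_{\rm loc}(\R^n;\C^m)$ of $\dv(A\nabla v)=0$ such that $(A,v)$ is symmetric and
\begin{alignat*}{3}
&A=I,\qquad&&v=x_1e&&\qquad\text{outside }\B_2,\\
&A=I,&&v=\mathrm{const}+K\tau^{-1}x_1e&&\qquad\text{in }\B_{2\tau}.
\end{alignat*}
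\end{proposition}

\begin{proof}
Define $\rho=8\tau$ by $\rho^{n-2}=C_0^{-1}(8K)^{-r}$. This fixes $c$, and $\rho<1/2$ for large $K$. We begin with two pieces,
\[
D_0=\B_2^+\setminus\overline{\B_1},\quad u_0=x_1e,
\qquad\qquad
D_1=\B_\rho^+,\quad u_1=K\tau^{-1}x_1e,
\]
carrying the tensors $A_0=A_1=I$. Their fluxes through $\{x_n=0\}$ vanish. Let $\Sigma_0$ and $\Sigma_1$ be the upper hemispheres of radii $1$ and $\rho$. Fix a small $\e>0$.

\smallskip\noindent\emph{Step 1: balancing the fluxes.}
Let $\mathcal M$ be the real space of compactly supported $\C^m$-valued measures on $\C^m$ with total mass zero, normed by
\[
\|\mu\|_*=\sup\Big\{\int(\psi,d\mu):\ \psi:\C^m\to\C^m\text{ is $1$-Lipschitz}\Big\}.
\]
Finitely supported measures are dense in $\mathcal M$. Consequently, every continuous functional on $\mathcal M$ is integration against a Lipschitz map $\psi$.

Consider a domain $D$ with outer normal $\nu$, an affine map $u$, a constant tensor $A$, and a part $\Sigma$ of $\partial D$. They define a measure $\mu$ by
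\[
\int(\psi,d\mu)=\int_\Sigma\big(\psi(u),(A\nabla u)\nu\big)\,dS.
\]
The two pieces above give $\mu_0,\mu_1\in\mathcal M$ with
\[
\int(\psi,d\mu_0)=-\cE_1(\psi),\qquad\int(\psi,d\mu_1)=8K\rho^{n-2}\cE_{8K}(\psi).
\]
Call $\mu$ \emph{elementary} if it arises from a ball $D$, with $\Sigma=\partial D$ and $A\in\cP$. Translating and dilating $D$ and $u$ together multiplies $\mu$ by a positive constant, which can be absorbed in $A$. So every positive multiple of an elementary measure can be realized on any prescribed ball.

Suppose that a Lipschitz map $\psi$ is nonnegative on all elementary measures. The same holds for its translates, and hence for its mollifications. By the divergence theorem on shrinking balls, the mollifications satisfy \eqref{eq:mono}. Lemma \ref{l:growth} and the choice of $\rho$ then give $\int(\psi,d\mu_0+d\mu_1)\leq0$.

By the Hahn--Banach theorem, $-\mu_0-\mu_1$ lies in the closed convex cone generated by the elementary measures. We thus find balls $D_2,\dots,D_J$ with disjoint closures in $\B_1^+\setminus\overline{\B_\rho}$, with boundaries $\Sigma_i$, affine maps $u_i$ and tensors $A_i\in\cP$, such that
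\begin{equation}\label{eq:balance}
\|\mu_0+\mu_1+\dots+\mu_J\|_*<\e .
\end{equation}

\smallskip\noindent\emph{Step 2: discretization.}
Let $h>0$ be small. The constants in $O(\cdot)$ in Steps 2--4 may depend on the pieces, but not on $h$. Cut each $\Sigma_i$ into cells of diameter $O(h)$. Do this so that each cell, labelled $a$, contains a point $x_a$, and the balls $B(x_a,3h)$ are disjoint and lie in $\{x_n>0\}$. Put $O_a=B(x_a,h)$.

For a cell $a$ of $\Sigma_i$, let $F_a\in\C^m$ be the integral of $(A_i\nabla u_i)\nu$ over the cell. For a function $\f$, let $\f_a$ be its mean over $O_a\cap D_i$. The trace and Poincar\'e inequalities at scale $h$ bound the $L^2$ norm of $\f-\f_a$ on the cell by $O(h^{1/2})\|\nabla\f\|_{L^2(D_i\cap B(x_a,Ch))}$. Summing, we obtain for $\f\in H^1(\B_2^+;\C^m)$ vanishing on $\{|x|=2\}$,
\begin{equation}\label{eq:discr}
\sum_i\int_{D_i}(A_i\nabla u_i,\nabla\f)=\sum_a(F_a,\f_a)+O(h^{1/2})\|\nabla\f\|_{L^2(\bigcup D_i)}.
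\end{equation}

Choose pairwise distinct points $z_a\in\C^m$ with $|z_a-u_i(x_a)|\leq h$. By \eqref{eq:balance}, $\|\sum F_a\delta_{z_a}\|_*<2\e$ for small $h$. Apply (F2) to each of the $2m$ real coordinates. This gives finitely many vectors $f_l\neq0$ and pairs $a_l\ne b_l$ such that, with $d_l=|z_{a_l}-z_{b_l}|$,
\begin{equation}\label{eq:KR}
\sum_a(F_a,\f_a)=\sum_l(f_l,\f_{a_l}-\f_{b_l}),\qquad\sum_l|f_l|\,d_l\leq4m\e .
\end{equation}
Put $g_l=|f_l|/d_l$.

\smallskip\noindent\emph{Step 3: the network.}
We connect $O_{a_l}$ to $O_{b_l}$ by a resistor of conductance $g_l$. In the part of $\B_1^+$ outside the closures of all $D_i$ and $O_a$, place boxes $Z_l$ with disjoint closures. Each consists of three cubes of side $\ell$ in a row; call the middle one $Q_l$. Join one end cube of $Z_l$ to $O_{a_l}$, and the other to $O_{b_l}$, by thin tubes. Since $n\geq3$, the tubes can be chosen disjoint from one another, from the closures of the $D_i$ and $Q_l$, and from all balls $O_a$ and end cubes other than the two they join.

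Let $W_a$ be the union of $O_a$ with the tubes and end cubes attached to it. These are connected open sets with disjoint closures. Define
\[
A=\begin{cases}
NI&\text{on }\bigcup W_a,\\
A_i&\text{on }D_i\setminus\bigcup W_a,\\
g_l\ell^{2-n}I&\text{on }Q_l,\\
\kappa I&\text{elsewhere in }\B_2^+,
\end{cases}
\]
where $\kappa>0$ is small and $N\geq\max_l\{1,g_l\ell^{2-n}\}$ is large. This tensor takes finitely many values in $\cP$, so it is $p$-elliptic.

We also define an approximate solution $\tilde u$. It equals $z_a$ on $W_a$ and interpolates affinely along the axis of $Q_l$. On $D_i$ it equals $u_i$ outside the balls $B(x_a,2h)$. Inside these balls it is joined to the constants $z_a$ by cutoffs, so that $|\nabla\tilde u|=O(1)$ on $D_i$. Extend $\tilde u$ to a Lipschitz map on $\B_2^+$. It does not depend on $N$ or $\kappa$.

\smallskip\noindent\emph{Step 4: the error.}
For $\f$ as in \eqref{eq:discr}, write $[\f]^2=\int_{\B_2^+}(A\nabla\f,\nabla\f)$. We claim that, if $h$ is small and then $N$ is large and $\kappa$ is small,
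\begin{equation}\label{eq:err}
\Big|\int_{\B_2^+}(A\nabla\tilde u,\nabla\f)\Big|\leq8\sqrt{m\e}\,[\f].
\end{equation}
The sets $W_a$ contribute nothing. The region where $A=\kappa I$ contributes at most $\kappa^{1/2}\|\nabla\tilde u\|_2[\f]$. The energy of $\tilde u$ in $Q_l$ is $g_ld_l^2=|f_l|d_l$, so by \eqref{eq:KR} the cubes $Q_l$ contribute at most $2\sqrt{m\e}\,[\f]$.

On $D_i$ the fields $A\nabla\tilde u$ and $A_i\nabla u_i$ differ by $O(1)$ on a set of measure $O(h)$, and agree elsewhere. By \eqref{eq:discr} and \eqref{eq:KR}, the pieces therefore contribute at most
\[
2\sqrt{m\e}\,\Big(\sum_lg_l|\f_{a_l}-\f_{b_l}|^2\Big)^{1/2}+O(h^{1/2})[\f].
\]
The means of $\f$ over the two end cubes of $Z_l$ differ by at most $(3\ell^{2-n})^{1/2}\|\nabla\f\|_{L^2(Z_l)}$. By the Poincar\'e inequality in $W_a$, the mean over an end cube in $W_a$ differs from $\f_a$ by at most $C'N^{-1/2}[\f]$, where $C'$ does not depend on $N$. Hence $\sum_lg_l|\f_{a_l}-\f_{b_l}|^2\leq4[\f]^2$ for large $N$. Adding the contributions proves \eqref{eq:err}.

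By the Lax--Milgram lemma there is a weak solution $w$ of $\dv(A\nabla w)=0$ in $\B_2^+$, with $w=x_1e$ on $\{|x|=2\}$ and the Neumann condition on $\{x_n=0\}$. Taking $\f=\tilde u-w$ in \eqref{eq:err} gives $[\tilde u-w]\leq8\sqrt{m\e}$. Since $A\geq I$ on $D_0\cup D_1$, for small $h$ we get
\begin{equation}\label{eq:close}
\|\nabla(w-u_i)\|_{L^2(D_i)}\leq9\sqrt{m\e},\qquad i=0,1.
\end{equation}

\smallskip\noindent\emph{Step 5: making the ends exactly affine.}
Extend $(A,w)$ symmetrically to $\B_2$. For small $h$, we have $A=I$ on $\{5/4<|x|<2\}$ and on $\B_{3\rho/4}$, so $w$ is harmonic there. Let
\[
S_0=\{3/2<|x|<7/4\},\qquad S_1=\{\rho/4<|x|<\rho/2\}.
\]
By \eqref{eq:close} and interior estimates, there are constants $c_i$ such that $q_i=w-u_i-c_i$ satisfies $\|q_i\|_{C^1(S_i)}\leq C\sqrt\e$. Here and below $C$ is independent of $\e$.

Take smooth radial functions $\chi_i$ with $\nabla\chi_i$ compactly supported in $S_i$. Choose them so that $\chi_0$ goes from $0$ to $1$, and $\chi_1$ from $1$ to $0$, as $|x|$ increases. Testing the equation for $w$ with constant multiples of $1-\chi_0$ and $\chi_1$ shows that $\int\nabla w\cdot\nabla\chi_i=0$. By oddness, the same holds with $u_i$ in place of $w$. So (F3) gives fields $X_i\in C_c^\infty(S_i;\C^m_n)$ with
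\[
\dv X_i=\nabla q_i\cdot\nabla\chi_i,\qquad\|X_i\|_\infty\leq C\sqrt\e .
\]
Averaging under the reflection makes them symmetric. Put
\[
v=w-\chi_0q_0-\chi_1q_1,\qquad\eta=A\nabla w+\sum_{i=0,1}(X_i-\chi_i\nabla q_i).
\]
Then $\dv\eta=0$, because $q_i$ is harmonic on the support of $\chi_i$. Outside $S_0\cup S_1$ we have $\eta=A\nabla v$. On $S_0\cup S_1$ we have $|\eta-\nabla v|\leq C\sqrt\e$, and $|\nabla v|\geq1/2$ for small $\e$. On this set redefine
\[
A\zeta=\zeta+\frac{\sk\zeta{\nabla v}}{|\nabla v|^2}\,(\eta-\nabla v).
\]
The new values are within $C\sqrt\e$ of $I$. For small $\e$ the tensor is therefore still $p$-elliptic, and now $A\nabla v=\eta$ everywhere.

Finally, $v=u_0+c_0$ for $|x|>7/4$, and $v=u_1+c_1$ on $\B_{\rho/4}=\B_{2\tau}$. Subtract $c_0$ and extend by $A=I$ and $v=x_1e$ outside $\B_2$.
\end{proof}

\section{End of the proof of Theorem \ref{t:bdd}}

\subsection{Iteration}
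Let $A,v,K,\tau$ be as in Proposition \ref{p:block}. As $r>2$, we may take $K$ so large that $K^2\tau^{n-2}<1$. The function $V=v-x_1e$ is supported in $\overline{\B_2}$. Put
\[
v_j(x)=x_1e+\sum_{i=0}^{j-1}K^iV(x/\tau^i).
\]
Let $A^{(j)}(x)=A(x/\tau^i)$ on $\B_{2\tau^i}\setminus\B_{2\tau^{i+1}}$ for $0\leq i<j$, and $A^{(j)}=I$ elsewhere. These tensors are $p$-elliptic with constants independent of $j$. By induction,
\begin{equation}\label{eq:inner}
v_j=\mathrm{const}+K^j\tau^{-j}x_1e\qquad\text{on }\B_{2\tau^j}.
\end{equation}
Moreover $\dv(A^{(j)}\nabla v_j)=0$, since each step adds to the flux a rescaled copy of the divergence-free field $A\nabla v-\nabla(x_1e)$.

Fix a radial $\chi\in C_c^\infty(\B_3)$ equal to $1$ near $\overline{\B_2}$, and put $U_j=\chi v_j$. Then
\begin{equation}\label{eq:g}
-\dv(A^{(j)}\nabla U_j)=g:=-\Delta(\chi x_1e)\in C_c^\infty(\B_3;\C^m).
\end{equation}
Since $K^2\tau^{n-2}<1$, the functions $U_j$ converge in $H^1$ to some $U$. The tensors $A^{(j)}$ converge boundedly almost everywhere to a $p$-elliptic tensor $A^{(\infty)}$.

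\subsection{Necessity in (ii)}
Let $s>p_+n/(n-2)$. Choose $r>p_+$ with $rn/(n-2)<s$, and then $K$ so large that $K^s\tau^n\geq1$.

On $\B_{2\tau^j}\setminus\B_{2\tau^{j+1}}$ we have $U=\mathrm{const}+K^jv(x/\tau^j)$, and $v$ is not constant on $\B_2\setminus\B_{2\tau}$. Therefore
\[
\|U\|_s^s\gtrsim\sum_j(K^s\tau^n)^j=\infty.
\]
On the other hand, \eqref{eq:g} shows that $U\in D(L)$ and $LU=g$ for $L=L_{A^{(\infty)}}$. Hence
\[
U=T_1U+\int_0^1T_tg\,dt .
\]
If $T_t$ were bounded on $L^s$, the right-hand side would lie in $L^s$ by (F1). This is a contradiction.\qed

\subsection{Proof of (i)}
Let $s>p_+$. Choose $p_+<r<\sigma<s$, and then $K$ so large that $K^\sigma\tau^{n-2}>1$. By \eqref{eq:inner}, one of the two points $y_j=(\pm\tau^j,0,\dots,0)$ satisfies $|v_j(y_j)|\geq K^j$.

Let $R_j$ be the lower half-ball with centre $y_j$ and radius $\tau^{j(n-2)/n}$, so that $|R_j|\approx\tau^{j(n-2)}$. Put $d=\delta\tau^j$, where $\delta<1/4$ will be fixed below. Let $\Omega_j$ be the union of $H=\B_3^+$, of $R_j$, and of the open disc in $\{x_n=0\}$ with centre $y_j$ and radius $d$. Use the tensor $A^{(j)}$ on $H$ and $I$ on $R_j$, and denote the Neumann semigroup by $T^{(j)}_t$.

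Write $\f_H$ and $\f_{R_j}$ for the means of $\f$ over the two half-balls. Compare each with the mean over the disc, using the scale-invariant trace embedding into $L^{2(n-1)/(n-2)}$. This gives
\begin{equation}\label{eq:means}
|\f_{R_j}-\f_H|\leq Cd^{1-n/2}\|\nabla\f\|_{L^2(\Omega_j)},
\end{equation}
with $C$ independent of $j$ and $\delta$. Since $|R_j|d^{2-n}\lesssim\delta^{2-n}$, the Poincar\'e inequality holds on $\Omega_j$ uniformly in $j$.

Restrict $g$ to $H$ and extend it by zero to $R_j$. It is odd in $x_1$ on $H$, so it has mean zero. Thus $\|T^{(j)}_tg\|_2\lesssim e^{-ct}$ uniformly in $j$, and
\[
w_j=\int_0^\infty T^{(j)}_tg\,dt
\]
solves the Neumann problem on $\Omega_j$ with right-hand side $g$.

By symmetry, $U_j$ solves the same problem on $H$. Modify $U_j$ in $B(y_j,2d)$ by a cutoff so that it equals $v_j(y_j)$ on $B(y_j,d)$, and extend it by this constant to $R_j$. Call the result $\tilde U_j$. By \eqref{eq:inner},
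\[
\|\nabla(\tilde U_j-U_j)\|_{L^2(H)}\leq CK^j\tau^{-j}d^{n/2}.
\]
Testing both equations with $\tilde U_j-w_j$ gives a bound of the same form for $\|\nabla(\tilde U_j-w_j)\|_{L^2(\Omega_j)}$. By \eqref{eq:means}, the two means of $\tilde U_j-w_j$ differ by at most $C\delta K^j$. Fix $\delta$ with $C\delta\leq1/2$. The means of $\tilde U_j$ over $H$ are bounded in $j$, so
\begin{equation}\label{eq:large}
|(w_j)_{R_j}-(w_j)_H|\geq\tfrac12K^j-O(1).
\end{equation}

Suppose that the semigroups $T^{(j)}_t$ were bounded on $L^s$ uniformly in $j$. By H\"older's inequality, $\|T_t^{(j)}g\|_\sigma$ would decay exponentially, uniformly in $j$. So the functions $w_j$ would be bounded in $L^\sigma$. The left-hand side of \eqref{eq:large} would then be $O(\tau^{-j(n-2)/\sigma})=o(K^j)$, a contradiction. Hence
\[
\sup_j\sup_{t>0}\|T_t^{(j)}\|_{L^s\to L^s}=\infty.
\]
The inner supremum is invariant under translations and dilations. Let $\Omega$ be a bounded disjoint union of small copies of the sets $\Omega_j$, carrying the rescaled tensors. The resulting tensor is $p$-elliptic, and its Neumann semigroup is not bounded on $L^s$.\qed

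\end{document}
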